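# Electromagnetic wave propagation in randomly perturbed open waveguides of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the theory of random mode coupling from Maxwell's equations, for open dielectric waveguides in three dimensions. The waveguide may be straight or periodic, with any number of cores and any index contrast. Its fluctuations, of size $\varepsilon$, may be in the bulk or on the interfaces. Backscattering is kept and no part of the spectrum is removed. At all frequencies outside a countable set, the scattering matrix of the guided modes converges, on the range scale $\varepsilon^{-2}$, to that of an explicit matrix diffusion with radiation loss. When all the modes leak, this approximation holds for lengths up to $\exp(o(1/\varepsilon))$. It holds uniformly over all lengths if the frequency is spread over a suitable window of width $o(\varepsilon^2)$. However, the exponential attenuation that it predicts comes to an end. For $\varepsilon^{-2}|\log\varepsilon|\ll L\le \exp(o(1/\varepsilon))$, the power transmitted through a length $L$ scales as $L^{-2}\log^{-4}L$, and we identify its limit law.

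## 1. Introduction

Optical fibers, directional couplers and periodic dielectric waveguides confine light to cores of high refractive index. In a perfect structure each guided mode travels without loss. Small defects of fabrication couple the modes, reflect part of the wave and send power into the cladding. Engineers describe these effects with coupled mode theory [15], which replaces Maxwell's equations by finitely many random differential equations with a loss term.

The mathematical theory of open random waveguides was developed for scalar waves with one transverse dimension, by Kohler and Papanicolaou [13], Gomez [7] and Garnier [5]. Borcea and Garnier [3] used it to quantify leakage and the blurring of power transfer in a coupler with rough interfaces. These works rely on the forward scattering approximation, which turns a boundary value problem into an initial value problem before the limit is taken. The proof in [7] also removes a band of the continuous spectrum, and restores it after the limit. Backscattering has been analyzed in closed acoustic waveguides [6], and Maxwell's equations in a perfectly conducting pipe with negligible backscattering [1]. For open electromagnetic waveguides, equations with both backscattering and radiation loss were obtained formally by Patterson and Hughes [17], under the assumption that radiated light does not return to the guided modes.

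We address two questions that this literature leaves open. Does coupled mode theory follow from the full Maxwell scattering problem? If so, over what distances is it correct? We prove that it does follow, for general cross-sections. When every mode leaks, the error tends to zero uniformly in the length, with an average over a very narrow frequency window needed only beyond the length $\exp(o(1/\varepsilon))$. We also show that radiated light does return. Light radiated near the entrance grazes the waveguide and is recaptured near the exit. At long range this dominates the transmitted wave, which then obeys neither the exponential law of radiation loss nor that of Anderson localization. A grazing wave of this kind was identified in periodic chains of dipoles by Hadad and Steinberg [9]. Its robustness to disorder in such chains was seen numerically by Markel and Sarychev [14].

We do not expand the field in a complete set of modes. As in [17], we split the Green's function into a guided part and a remainder. The remainder is summable along the axis, so it can be eliminated exactly. This gives a nonlocal equation for the guided amplitudes, which is close to a local and dissipative one with overwhelming probability.

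We formulate the problem in section 2 and state the results in section 3. The ideal waveguide is analyzed in section 4, the diffusion limit in section 5, and long waveguides in section 6. Section 7 is a summary. Two auxiliary estimates are proved in the appendices.

## 2. Formulation of the problem

Let $x\in\mathbb R^2$ be the transverse coordinate and $z$ the range. The time harmonic field $u=(E,H)$ solves
$$
Mu=\omega\,m\,u,\qquad M(E,H)=(i\operatorname{curl}H,\,-i\operatorname{curl}E). \tag{2.1}
$$
Here $m(x,z)$ is a Hermitian $6\times6$ matrix. In an ordinary material it is block diagonal, and its blocks are the permittivity and the permeability.

The ideal waveguide is $m_0=I+p$. The contrast $p$ is bounded, measurable, $1$-periodic in $z$, and zero for $x$ outside a disc $D$. We assume that
$$
p\ge0,\qquad p\ge c\operatorname{diag}(I_3,0)\ \text{ on a set of positive measure},\quad c>0. \tag{2.2}
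$$
We consider frequencies $0<\omega<\pi$. For a straight waveguide this is no restriction, since the unit of length can be as small as we like. For a periodic one it is the range in which there are Bloch wavenumbers outside the light cone.

The perturbation occupies the cells $D\times(n,n+1)$, $0\le n<L$. In cell $n$ we have $m=m_0+V_n^\varepsilon(x,z-n)$, where
$$
V_n^\varepsilon=\varepsilon V_n+\varepsilon^2U_n+O(\varepsilon^3)\quad\text{in }L^\infty . \tag{2.3}
$$
In the first and last cells we only require $V^\varepsilon_n=O(\varepsilon)$. The Hermitian matrix fields $(V_n,U_n)_{n\in\mathbb Z}$ form a bounded stationary sequence, with $\mathbb EV_n=0$. The sequence is uniformly mixing:
$$
|\mathbb P(A'\mid A)-\mathbb P(A')|\le\varrho(k),\qquad \sum_k\varrho(k)^{1/2}<\infty, \tag{2.4}
$$
whenever one of the events $A,A'$ is determined by the indices $n\le0$ and the other by the indices $n\ge k$.

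This model includes rough interfaces of any contrast. Suppose that the material is displaced by the map $F=\mathrm{id}+\varepsilon\zeta(z)h$. Here $h$ is a centered, stationary and mixing vector field, uniformly Lipschitz and supported in $D\times\mathbb R$. The Lipschitz cutoff $\zeta$ equals one on $[1,L-1]$ and vanishes outside $(0,L)$. Following [2, 18], we pull the fields back by $F$. They then solve (2.1) with
$$
m=(\det DF)\,\mathcal J^{-1}m_0\,\mathcal J^{-T},\qquad \mathcal J=\operatorname{diag}(DF,DF),
$$
which has the form (2.3). The fields outside the perturbed section are unchanged.

Inner products are antilinear in the first argument, and $\operatorname{Im}A=(A-A^*)/2i$. The positive constants $c,C$ do not depend on $\varepsilon$ or $L$.

## 3. Statement of results

### 3.1. Ideal waveguides

Let $\mathfrak h=L^2(D\times(0,1);\mathbb C^6)$. We view a field in the tube $D\times\mathbb R$ as a sequence in $\mathfrak h$. For $\operatorname{Im}\omega>0$, the compression of $(M-\omega m_0)^{-1}$ to the tube is a convolution, $(Gg)_n=\sum_kG_{n-k}g_k$. We write $\widehat G(\theta)=\sum_nG_ne^{-in\theta}$ for its symbol, and set
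$$
w(n)=\frac1{(2+|n|)\log^2(2+|n|)} .
$$
Let $\Theta$ be the step function, with $\Theta(0)=1/2$. Wavenumbers are understood modulo $2\pi$.

**Proposition 3.1.** *There is an open subset of $(0,\pi)$ with countable complement, whose points we call regular, to which each $G_n$ extends continuously from the upper half plane. At a regular frequency,*
$$
G_n=i\sum_{j=1}^N\Theta(\sigma_jn)\,e^{i\beta_jn}\phi_j\phi_j^*+K_n , \tag{3.1}
$$
*with the following properties.*

1. *The $\phi_j\in\mathfrak h$ are guided modes, with real wavenumbers $\beta_j\ne\pm\omega$ and directions $\sigma_j=\pm1$. Modes with the same wavenumber are linearly independent and have the same direction.*
2. *Let $\kappa_n=e^{-i\omega|n|}K_n$, and let $\nabla$ be the difference operator in $n$. There is an injective $\psi:\mathbb C^2\to\mathfrak h$ such that*
$$
\|\nabla^r\kappa_n\|\le \frac{C\,w(n)}{(1+|n|)^{r}}\quad(r=0,1,2),\qquad \lim_{n\to+\infty}\frac{\kappa_n}{w(n)}=\psi\psi^* . \tag{3.2}
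$$
3. *We have $\operatorname{Im}\widehat K\ge0$, and $\log^2 s\,\operatorname{Im}\widehat K(\omega-s)\to\pi\psi\psi^*$ as $s\downarrow0$.*
4. *Locally in $\omega$, the $\beta_j$, $\phi_j$ and $\psi$ are analytic and the constant $C$ is uniform. A relation $\beta_j-\beta_k=\beta_{j'}-\beta_{k'}$ that holds at $\omega$ also holds nearby.*

We call $\psi$ the grazing wave. Put $\beta=\operatorname{diag}(\beta_j)$, $\sigma=\operatorname{diag}(\sigma_j)$ and $\Phi_na=\sum_ja_je^{i\beta_jn}\phi_j$. Subscripts $\pm$ denote the components with $\sigma_j=\pm1$.

Let $v$ be multiplication by $\omega V^\varepsilon_n$ on the cells $0\le n<L$. For incoming amplitudes $a^{\rm in}\in\mathbb C^N$, the outgoing solution of (2.1) in the tube is $u=\Phi a^{\rm in}+Gg$, where
$$
g=v(\Phi a^{\rm in}+Gg). \tag{3.3}
$$
Since $K_n\to0$, the amplitudes that leave the perturbed section are
$$
a^{\rm out}=a^{\rm in}+i\sum_n\Phi_n^*g_n=:S^\varepsilon(\omega,L)\,a^{\rm in}. \tag{3.4}
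$$
This is the exact scattering matrix of the guided modes. We set $S^\varepsilon=0$ if (3.3) is not uniquely solvable. The probability of that event tends to zero in each of the theorems below.

### 3.2. Coupled mode theory

For a random sequence, let $\operatorname{Av}f_n=\lim_{n\to\infty}n^{-1}\sum_{0\le k<n}\mathbb Ef_k$. Define the coupling matrices
$$
B_n=\omega\,\Phi_n^*V_n\Phi_n,\qquad B_n^\psi=\omega\,e^{-i\omega n}\psi^*V_n\Phi_n .
$$
Let $(\mathbf B,\mathbf B^\psi)(\tau)$ be the Brownian motion that is the limit in law of $\varepsilon\sum_{0\le n<\tau/\varepsilon^2}(B_n,B_n^\psi)$. Two real coordinates $\xi,\xi'$ of it have covariance $\sum_k\operatorname{Av}\xi_n\xi'_{n+k}$ per unit range. Set
$$
\begin{aligned}
Q&=\operatorname{Av}\Big[\tfrac12(\sigma B_n)^2+\sum_{k\ge1}\sigma B_{n+k}\,\sigma B_n\Big],\\
\Xi&=\operatorname{Av}\Big[\omega\,\Phi_n^*U_n\Phi_n+\omega^2\sum_{k\in\mathbb Z}\Phi_n^*V_nK_kV_{n-k}\Phi_{n-k}\Big],\qquad \Lambda=2\operatorname{Im}\Xi .
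\end{aligned}
$$
These matrices only connect modes with equal wavenumbers.

The matrix $\Lambda$ is the radiation loss. For $\phi\in\mathfrak h$, let $\mathcal R_\phi(\theta)=\sum_ke^{-ik\theta}\,\mathbb E[(V_k\phi)(V_0\phi)^*]\ge0$ be the power spectral density of $V_n\phi$. If $\phi=\Phi_0a$ only involves modes of wavenumber $\beta_j$, Parseval's identity gives
$$
a^*\Lambda a=\frac{\omega^2}{\pi}\int_{-\pi}^{\pi}\operatorname{tr}\big[\operatorname{Im}\widehat K(\theta)\,\mathcal R_\phi(\theta-\beta_j)\big]\,d\theta\ \ge0 . \tag{3.5}
$$

The coupled mode equation is the Itô equation
$$
dX=i\sigma\,d\mathbf B\,X+(i\sigma\Xi-Q)X\,d\tau,\qquad X(0)=I. \tag{3.6}
$$
Its scattering matrix $S(\tau)$ maps $(a_+(0),a_-(\tau))$ to $(a_+(\tau),a_-(0))$, where $a(\tau)=X(\tau)a(0)$.

**Theorem 3.2.** *Let $\omega$ be regular. If $\varepsilon\to0$ and $\varepsilon^2L\to\tau\in[0,\infty)$, then $S^\varepsilon(\omega,L)$ converges in law to $S(\tau)$.*

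All these scattering matrices are contractions, so their moments converge too. Let $\Gamma_{jl}=\mathbb E|\mathbf B_{jl}(1)|^2$. This is $\omega^2$ times the power spectral density of $\phi_j^*V_n\phi_l$ at $\beta_j-\beta_l$.

**Corollary 3.3.** *Suppose that $\Gamma_{jl}=0$ whenever $\sigma_j\ne\sigma_l$. Then there is no reflection in the limit. Suppose also that, for forward modes $j\neq l$, the differences $\beta_j-\beta_l$ are nonzero and distinct. Then the transmitted amplitudes satisfy*
$$
\frac{d}{d\tau}\mathbb E|a_j|^2=\sum_l\Gamma_{jl}\big(\mathbb E|a_l|^2-\mathbb E|a_j|^2\big)-\Lambda_{jj}\mathbb E|a_j|^2 .
$$
*For $j\ne l$ we have $|\mathbb E[a_j\overline{a_l}](\tau)|=|a_j(0)a_l(0)|\,e^{-\mu_{jl}\tau}$, where*
$$
2\mu_{jl}=\Lambda_{jj}+\Lambda_{ll}+\mathbb E\big(\mathbf B_{jj}(1)-\mathbf B_{ll}(1)\big)^2+\sum_{k\ne j}\Gamma_{jk}+\sum_{k\ne l}\Gamma_{lk}.
$$

The first equation is Marcuse's coupled power equation. In a symmetric coupler, the periodic transfer of power between the cores comes from the products of even and odd amplitudes, so it is damped at the rates $\mu_{jl}$. For two modes with equal loss $\Lambda$, coupling $\Gamma$ and the same diagonal noise, the rate is $\Lambda+\Gamma$, as found in [3] for the scalar model.

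### 3.3. Waveguides of arbitrary length

Let $\operatorname{dist}$ denote the bounded Lipschitz distance between the laws of two random matrices.

**Theorem 3.4.** *Let $\omega$ be regular and let $\Lambda$ be positive definite.*

*(a) If $\varepsilon\to0$ and $\varepsilon\log L\to0$, then $\operatorname{dist}\big(S^\varepsilon(\omega,L),S(\varepsilon^2L)\big)\to0$.*

*(b) Let $\omega'$ be uniformly distributed on $[\omega,\omega+\varepsilon^2/|\log\varepsilon|]$, independently of the medium. Then*
$$
\lim_{\varepsilon\to0}\ \sup_{L\ge1}\ \operatorname{dist}\big(S^\varepsilon(\omega',L),S(\varepsilon^2L)\big)=0 .
$$

In (b), $S$ is still computed at the single frequency $\omega$, because the window is too narrow to affect the limit.

### 3.4. Transmission at long range

Along solutions of (3.6), the flux $a^*\sigma a$ has derivative $-a^*\Lambda a$. For $\Lambda>0$, coupled mode theory therefore predicts that the transmission decays exponentially in $\varepsilon^2L$. Theorem 3.4 confirms that the true transmission matrix $t^\varepsilon=S^\varepsilon_{++}$ becomes small. We now give its size.

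We will show that there is almost surely a unique matrix $R$ for which $X(\tau)\binom IR$ is square integrable on $(0,\infty)$, and that the limit
$$
\mathcal Y=\lim_{\tau\to\infty}\Big(\int_0^\tau d\mathbf B^\psi\,X\Big)\binom IR \tag{3.7}
$$
exists in probability. The matrix $\mathcal Y$ converts incoming guided waves into the grazing wave. Let $\mathcal Y'$ be an independent matrix, built in the same way from the *adjoint data*
$$
(-\beta,\ \sigma,\ -K_n^*,\ -V_{-n},\ -U_{-n}), \tag{3.8}
$$
with $e^{i\omega n}$ in place of $e^{-i\omega n}$ in $B_n^\psi$.

**Theorem 3.5.** *Let $\omega$ be regular and let $\Lambda$ be positive definite. If $\varepsilon\to0$, $\varepsilon^2L/|\log\varepsilon|\to\infty$ and $\varepsilon\log L\to0$, then*
$$
L\log^2L\ \ e^{i(\beta_+-\omega)(L-1)}\,t^\varepsilon\ \longrightarrow\ -i\,\mathcal Y'^*\mathcal Y\qquad\text{in law.} \tag{3.9}
$$
*Every entry of the limit is almost surely nonzero if*
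$$
\beta_j-\omega\ne\beta_k-\beta_l\qquad\text{and}\qquad \psi^*\mathcal R_\phi(\omega-\beta_j)\,\psi>0 \tag{3.10}
$$
*for all $j,k,l$ and every nonzero guided mode $\phi$ of wavenumber $\beta_j$.*

Thus the transmitted power has order $L^{-2}\log^{-4}L$, with a random factor that does not become small with $\varepsilon$.

**Remark 3.6.** The second condition in (3.10) implies $\Lambda>0$, by (3.5) and item 3 of Proposition 3.1. For an example, take a single mode circular step-index fiber. Its wavenumbers are $\pm\beta_1$ with $\beta_1>\omega$, so the first condition holds when the unit of length is small. Let the $V_n$ be independent, with values spanning a dense set of real symmetric permittivity fluctuations in a ball of the cladding. The second condition then holds if the electric fields of $\phi$ and $\psi b$, $b\ne0$, are both nonzero at some point of the ball. This is so because both extend to nonzero, real analytic solutions of the free Maxwell equations outside the core (see section 4.2).

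## 4. Analysis in ideal waveguides

We prove Proposition 3.1. The tools are the Floquet–Bloch transform, used for scalar periodic tubes in [11], and a logarithmic threshold expansion of the kind known for two-dimensional Schrödinger operators [10].

### 4.1. The cladding

For real $\theta$ and $\operatorname{Im}\omega>0$, the symbol $\widehat G$ is the compression to one cell of the resolvent on $\theta$-quasiperiodic fields. Hence
$$
\|\widehat G\|\le1/\operatorname{Im}\omega,\qquad \operatorname{Im}\widehat G\ge0 . \tag{4.1}
$$
Let $\widehat G^0$ be the symbol for $p=0$, and put $q=\omega p$. By the resolvent identity, $I-\widehat G^0q$ is invertible at these points, and
$$
\widehat G=(I-\widehat G^0q)^{-1}\widehat G^0 .
$$

In sections 4.1 and 4.2 we conjugate by $e^{i\theta z}$, which replaces $\partial_z$ by $\partial_z+i\theta$ on periodic fields. Then
$$
\omega\widehat G^0=-I+(M_\theta^2+\omega M_\theta)(-\Delta_\theta-\omega^2)^{-1}.
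$$
On the harmonic $e^{2\pi ikz}$, the last factor is convolution in $x$ with the modified Bessel function $\mathsf K_0(\gamma_k|x|)/2\pi$, where $\gamma_k^2=(\theta+2\pi k)^2-\omega^2$. On the real set $\{|\omega|<\pi,\ |\theta|\le\pi\}$, only $\gamma=\gamma_0$ can vanish. The function $\mathsf K_0(y)+\mathsf I_0(y)\log y$ is entire in $y^2$. Therefore
$$
\widehat G^0=A(\omega,\theta)+A'(\omega,\theta)\log\gamma^2, \tag{4.2}
$$
where $\omega A$ and $\omega A'$ are holomorphic near that set.

At $\theta=\omega$, the coefficient of $\log\gamma^2$ in the scalar kernel is the constant $-1/4\pi$. On constants, $M_\omega^2+\omega M_\omega$ is $2\omega^2$ times the projection onto forward plane waves. So
$$
A'(\omega,\omega)=-\frac{\omega}{2\pi}JJ^*,\qquad Jb=\frac{(b,\,e_z\times b)}{\sqrt2}\in\mathfrak h,\quad b\in\mathbb C^2 .
$$

Let $\Pi$ be the value of $-\omega A$ at $\omega=\theta=0$. It is the compression of the orthogonal projection onto $\ker M_0$, so $\Pi\ge0$. Since $p\ge0$, the operator $I+\Pi p$ is invertible. Moreover, $\omega A+\Pi$ and $A'$ are compact. Indeed, on each harmonic they map $L^2(D)$ to $H^1(D)$, and their norms on the $k$-th harmonic are $O(1/|k|)$. Thus $I-\widehat G^0q$ and $I-Aq$ are Fredholm of index zero.

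### 4.2. The light lines

Write $A=A(\omega,\omega)$, which is Hermitian for real $\omega$, and put
$$
\Psi=(I-Aq)^{-1}J,\qquad \alpha=J^*q\Psi .
$$
By the analytic Fredholm theorem these are meromorphic near $(-\pi,\pi)$. At $\omega=0$,
$$
\alpha/\omega=J^*p^{1/2}(I+p^{1/2}\Pi p^{1/2})^{-1}p^{1/2}J,
$$
which is positive definite by (2.2). Hence $I-Aq$ and the Hermitian matrix $\alpha$ are invertible outside a discrete set of frequencies. We discard that set.

Let $s=\theta-\omega$ be small, with $-3\pi/2\le\arg s\le\pi/2$, and put $\lambda=-(\omega/2\pi)\log\gamma^2$. Then $\widehat G^0=A+\lambda JJ^*+O(|s\log s|)$ and $|\lambda|\to\infty$ as $s\to0$. We absorb the error in $A$ and apply the inversion formula for a rank two perturbation. It shows that $I-\widehat G^0q$ is invertible and that
$$
\widehat G=(I-Aq)^{-1}A+\Psi(\lambda^{-1}-\alpha)^{-1}\Psi^*+O(|s\log s|). \tag{4.3}
$$
This holds locally uniformly in $\omega$. For complex $\omega$, adjoints are replaced by their holomorphic extensions. In particular $\widehat G$ is bounded near the light line.

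Define $\psi=(2\pi/\omega)^{1/2}\Psi\alpha^{-1}$, multiplied by $e^{i\omega z}$ when the conjugation is undone. It is injective because $J^*q\Psi\alpha^{-1}=I$. The same identity and the formula $\Psi=J+Aq\Psi$ extend $\psi b$, for $b\ne0$, to a solution of the ideal Maxwell equations that grows like $\log|x|$.

For two large values $\lambda_1,\lambda_2$ we have
$$
(\lambda_1^{-1}-\alpha)^{-1}-(\lambda_2^{-1}-\alpha)^{-1}=\frac{\lambda_1-\lambda_2}{\lambda_1\lambda_2}\big(\alpha^{-2}+o(1)\big).
$$
Across the cut $s=iy$, $y>0$, the value of $\lambda$ on the right minus its value on the left is $-i\omega$. For real $s<0$ we have $\operatorname{Im}\lambda=\omega/2$. Consequently, as $y\downarrow0$,
$$
\widehat G_{\rm right}(\omega+iy)-\widehat G_{\rm left}(\omega+iy)=\frac{-2\pi i\,\psi\psi^*+o(1)}{\log^2y},\qquad
\operatorname{Im}\widehat G(\omega-y)=\frac{\pi\psi\psi^*+o(1)}{\log^2y}. \tag{4.4}
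$$
The line $\theta=-\omega$ is treated in the same way, with backward plane waves and a cut that points down.

### 4.3. Guided modes

Near a real point off the light lines, $I-\widehat G^0q$ is a holomorphic Fredholm family of index zero. It fails to be invertible on the zero set of a finite determinant. This set contains no point with $\theta$ real and $\operatorname{Im}\omega>0$, so it is a complex curve or empty. Its singular points and its isolated real points form a countable set. Near any other real point, the curve is the complexification of a real analytic arc. We discard the frequencies of the exceptional points, and the countably many critical values of $\omega$ on the arcs.

At a remaining frequency, each real point of the curve lies on a real analytic branch $\theta=\beta(\omega)$. We have $\beta'\ne0$, since otherwise $\beta$ would be real at some point with $\operatorname{Im}\omega>0$. Let $\Omega(\theta)$ be the inverse function. The bound (4.1) excludes poles of higher order, so
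$$
\widehat G=\frac{P(\theta)}{\Omega(\theta)-\omega}+\text{holomorphic}.
$$
The residue has finite rank. By the spectral theorem, $P(\theta)=\sum ee^*$ for real $\theta$, where $e$ runs over an $m_0$-orthonormal basis of guided Bloch modes, restricted to the cell. The rank is locally constant outside a discrete set, whose frequencies we also discard. We can then write $P/|\Omega'|=\sum\phi_j\phi_j^*$ with analytic, linearly independent $\phi_j$. We set $\sigma_j=\operatorname{sign}\Omega'$.

At a frequency that has not been discarded, the real poles are isolated and stay away from $\pm\omega$. They are therefore finite in number. By compactness of the circle of wavenumbers, the same description holds at all nearby frequencies, so the remaining set is open. Finally, we remove from it the isolated zeros, modulo $2\pi$, of the functions $\beta_j-\beta_k-\beta_{j'}+\beta_{k'}$. What is left is the set of regular frequencies.

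### 4.4. The radiation kernel

The symbol of $i\Theta(\sigma_jn)e^{i\beta_jn}$ is $\frac{\sigma_j}2\cot\frac{\theta-\beta_j}2$. So (3.1) holds with
$$
\widehat K=\widehat G-\sum_j\frac{\sigma_j}{2}\cot\frac{\theta-\beta_j}{2}\,\phi_j\phi_j^* .
$$
This function is holomorphic and bounded in a strip $|\operatorname{Im}\theta|\le\delta_0$ with the two cuts removed. The bound is uniform for $\omega$ near a regular frequency with $\operatorname{Im}\omega\ge0$. Dominated convergence gives the continuity of $K_n$ in $\omega$.

For real $\omega$ and $\theta$ the cotangent terms are Hermitian, so item 3 follows from (4.1) and (4.4). For $n>0$ we move the contour in $K_n=(2\pi)^{-1}\int\widehat Ke^{in\theta}d\theta$ up to $\operatorname{Im}\theta=\delta_0$. By (4.4),
$$
\kappa_n=\int_0^{\delta_0}e^{-ny}\,\frac{\psi\psi^*+o_{y\to0}(1)}{\log^2y}\,dy+O(e^{-\delta_0n}).
$$
Each difference in $n$ brings a factor $O(y)$ into the integral, which gives (3.2) for $n>0$. For $n<0$ we move the contour down. This proves Proposition 3.1. ∎

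## 5. Analysis in randomly perturbed waveguides

In the two end cells we redefine $V_n=V_n^\varepsilon/\varepsilon$ and $U_n=0$. This changes a bounded number of terms in the averages below, and two factors $I+O(\varepsilon)$ at the ends of the matrix products. It has no effect on the probabilistic estimates.

All bounds in sections 5 and 6 are uniform for frequencies near $\omega$. Norms of sequences are $\ell^2$ norms, and
$$
\|b\|_\varepsilon=\|b\|+\varepsilon^{-1}\|\nabla b\| .
$$

### 5.1. Elimination of the radiation field

We allow an additional incident field $u^0$, and consider $g=v(\Phi a^{\rm in}+u^0+Gg)$. For $0\le n\le L$ define the amplitudes
$$
(a_n)_+=a_+^{\rm in}+i\sum_{k<n}(\Phi_k^*g_k)_+,\qquad (a_n)_-=a_-^{\rm in}+i\sum_{k\ge n}(\Phi_k^*g_k)_- ,
$$
and let $\tilde a_n=(a_n+a_{n+1})/2$. By (3.1), $\Phi a^{\rm in}+Gg=\Phi\tilde a+Kg$.

Since $w$ is summable, $K$ is bounded on $\ell^2$, uniformly in $L$. Hence $T=(I-vK)^{-1}v$ exists for small $\varepsilon$, and $g=T(\Phi\tilde a+u^0)$. The scattering problem is thus equivalent to
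$$
a_{n+1}-a_n=i\sigma(W\tilde a+f)_n,\qquad W=\Phi^*T\Phi,\quad f=\Phi^*Tu^0, \tag{5.1}
$$
with $a^{\rm in}=((a_0)_+,(a_L)_-)$ and $a^{\rm out}=((a_L)_+,(a_0)_-)$. Here $\Phi$ acts cell by cell.

We have $\|W\|\le C\varepsilon$, so solutions vary slowly:
$$
\|\tilde a\|_\varepsilon\le C\|\tilde a\|+C\varepsilon^{-1}\|f\|,\qquad \|a\|\le C\|\tilde a\|+C\|f\| . \tag{5.2}
$$
They also satisfy the flux identity
$$
a_{n+1}^*\sigma a_{n+1}-a_n^*\sigma a_n=-2\operatorname{Im}\,\tilde a_n^*(W\tilde a+f)_n . \tag{5.3}
$$
Because $\operatorname{Im}T=T^*(\operatorname{Im}K)T\ge0$, summing (5.3) shows that $S^\varepsilon$ is a contraction.

### 5.2. Averaging of the nonlocal terms

When $u^0=0$, we also follow the amplitude $y_n=\sum_{k<n}e^{-i\omega k}\psi^*g_k$ of the grazing wave. The vector $\mathbf a_n=(a_n,y_n)$ satisfies $\mathbf a_{n+1}-\mathbf a_n=(\mathcal A\tilde a)_n$, where
$$
(\mathcal Ab)_n=\begin{pmatrix}i\sigma(Wb)_n\\ e^{-i\omega n}\psi^*(T\Phi b)_n\end{pmatrix}.
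$$
We compare $\mathcal A$ with multiplication by
$$
\mathcal A_n^\circ=\begin{pmatrix}i\sigma W_n^\circ\\ \varepsilon B_n^\psi\end{pmatrix},\qquad W_n^\circ=\varepsilon B_n+\varepsilon^2\Xi .
$$

**Lemma 5.1.** *For each $\delta>0$ there are $c,C>0$ with the following property. For small $\varepsilon$ and $L\ge1/\varepsilon$, with probability at least $1-CLe^{-c/\varepsilon}$,*
$$
|\langle b',(\mathcal A-\mathcal A^\circ)b\rangle|\le\delta\varepsilon^2\|b'\|_\varepsilon\|b\|_\varepsilon\qquad\text{for all sequences } b,b'. \tag{5.4}
$$

*Proof.* It suffices to prove (5.4) with a fixed multiple of $\delta$, for $\delta\le1$. In operator norm,
$$
T=\varepsilon\omega V+\varepsilon^2(\omega U+\omega^2VKV)+O(\varepsilon^3).
$$
The first order terms of $\mathcal A$ and $\mathcal A^\circ$ agree. We treat the second order terms, and measure errors in units of $\varepsilon^2\|b'\|_\varepsilon\|b\|_\varepsilon$.

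Choose $r$ so that $\sum_{|k|>r}\|K_k\|\le\delta$. Dropping these terms from $K$ and from $\Xi$ costs $C\delta$. Replacing $b_{n-k}$ by $b_n$ in the others costs $Cr\varepsilon$. We are left with $\sum_nb_n'^*C_nb_n$, where $C_n$ is bounded and depends on the cells within distance $r$ of $n$. Except near the two ends, each entry of $C_n$ is a stationary sequence times $e^{i(\beta_l-\beta_j)n}$ or $e^{i(\beta_l-\omega)n}$. We have $\operatorname{Av}C_n=0$, in the upper block by the definition of $\Xi$, and in the lower block because $\beta_l\ne\omega$.

Divide $[0,L)$ into intervals of length comparable to $\delta/\varepsilon$. By Poincaré's inequality, replacing $b$ and $b'$ by their means on each interval costs $C\delta$. The mean of $\mathbb EC_n$ over an interval tends to zero with $\varepsilon$, uniformly in the interval. By Appendix A, the mean of $C_n-\mathbb EC_n$ exceeds $\delta$ in norm with probability at most $Ce^{-c/\varepsilon}$. A union bound over the intervals completes the proof. ∎

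When $\varepsilon\log L\to0$, we let $\delta=\delta_\varepsilon$ tend to zero so slowly that the event $\Omega_\varepsilon$ on which (5.4) holds has probability tending to one.

### 5.3. Diffusion limit

Complete $\mathcal A_n^\circ$ to a square matrix by zero columns, and put
$$
\mathbf X_n=e^{\mathcal A_{n-1}^\circ}\cdots e^{\mathcal A_0^\circ}=\begin{pmatrix}X_n&0\\Y_n&I\end{pmatrix}.
$$

**Lemma 5.2.** *The process $(X_n,Y_n)$ at $n=\lfloor\tau/\varepsilon^2\rfloor$ converges in law, locally uniformly in $\tau$, to $(X(\tau),Y(\tau))$, where $Y(\tau)=\int_0^\tau d\mathbf B^\psi X$. The limit is the same if the frequency is $\omega'=\omega+o(\varepsilon^2)$.*

*Proof.* We use the linear case of the diffusion approximation theorem of Papanicolaou and Kohler [16]. Let $A_n$ be bounded, centered random matrices that satisfy (2.4), and whose entries are jointly stationary sequences times phases $e^{i\nu n}$. Let $A'$ be constant. The theorem states that the solution of $\dot\xi=(\varepsilon A_{\lfloor z\rfloor}+\varepsilon^2A')\xi$, at $z=\tau/\varepsilon^2$, converges weakly as a process to the solution of
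$$
d\xi=d\mathbf A\,\xi+\Big(A'+\operatorname{Av}\Big[\tfrac12A_n^2+\sum_{k\ge1}A_{n+k}A_n\Big]\Big)\xi\,d\tau ,
$$
where $\mathbf A$ is the Brownian limit of the sums of the $A_n$. For $\mathbf X_n$, the upper left block is (3.6). The lower left block of the average carries the phases $e^{i(\beta_l-\omega)n}$, so it vanishes.

At frequency $\omega'$ we have $\mathcal A_n^\circ(\omega')=\mathcal D^{-n}(\mathcal A_n^\circ(\omega)+o(\varepsilon^2))\mathcal D^n$, with a diagonal unitary matrix $\mathcal D=I+o(\varepsilon^2)$. So $\mathcal D^n\mathbf X_n(\omega')$ obeys the recursion of $\mathbf X_n(\omega)$ up to $o(\varepsilon^2)$ per step. Duhamel's formula gives the same limit. ∎

**Lemma 5.3.** *Fix $\tau_0$, and let $Z$ be the maximum of $|\mathbf X_n|+|\mathbf X_n^{-1}|$ over $n\le\min(L,\tau_0/\varepsilon^2)$. On $\Omega_\varepsilon$, every solution of (5.1) with $f=0$ satisfies, for these $n$,*
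$$
|\mathbf a_n-\mathbf X_n\mathbf a_0|\le C_{\tau_0}Z^2(\delta_\varepsilon+\varepsilon)\,\varepsilon\|\tilde a\| .
$$

*Proof.* Let $\mathcal E=\mathcal A-\mathcal A^\circ$, so that $\|\mathcal E\|\le C\varepsilon^2$. Since $(I-\mathcal A_n^\circ/2)^{-1}(I+\mathcal A_n^\circ/2)=e^{\mathcal A_n^\circ}+O(\varepsilon^3)$, we have
$$
\mathbf a_{n+1}=e^{\mathcal A_n^\circ}\mathbf a_n+(\mathcal E\tilde a)_n+r_n,\qquad \|r\|\le C\varepsilon^3\|\tilde a\| .
$$
The remainder does not involve $y$, because of the zero columns. Hence
$$
\mathbf X_n^{-1}\mathbf a_n-\mathbf a_0=\sum_{k<n}\mathbf X_{k+1}^{-1}(\mathcal E\tilde a+r)_k .
$$
Each row of $k\mapsto1_{k<n}\mathbf X_{k+1}^{-1}$ has $\|\cdot\|_\varepsilon$ norm at most $C_{\tau_0}Z/\varepsilon$. The result follows from (5.4) and (5.2). ∎

*Proof of Theorem 3.2.* Here $\varepsilon\|\tilde a\|\le C\max|a_n|$, and $Z$ is bounded in probability by Lemma 5.2. Lemma 5.3 gives
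$$
\max_n|a_n-X_na_0|\le o(1)\max_n|a_n|
$$
for all solutions, where $o(1)\to0$ in probability. If $L<1/\varepsilon$, the same conclusion follows from $\|\mathcal E\|\le C\varepsilon^2$ without Lemma 5.1.

So, with probability tending to one, $a_0=0$ forces $a=0$. There are $NL$ equations for $N(L+1)$ unknowns, so the solutions are parametrized by $a_0$. The exact transfer matrix $a_0\mapsto a_L$ equals $X_L+o(1)$, and converges in law to $X(\tau)$.

Since $\operatorname{Im}W_n^\circ\ge0$, we have $X_n^*\sigma X_n\le\sigma$, and the same holds for $X(\tau)$. Applied to a vector $(0,b)$, this gives $|X(\tau)_{--}b|\ge|b|$. At transfer matrices with invertible $(-,-)$ block, the scattering problem is uniquely solvable and the scattering matrix depends continuously on the transfer matrix. The theorem follows. ∎

*Proof of Corollary 3.3.* The blocks $\mathbf B_{+-}$ and $\mathbf B_{-+}$ vanish. The matrices $\Xi$ and $Q$ only connect equal wavenumbers, hence equal directions. So $X$ is block diagonal and there is no reflection. Under the second assumption, $\Xi$ and $Q$ are diagonal on the forward modes, with $2\operatorname{Re}Q_{jj}=\sum_k\Gamma_{jk}$. Also $\mathbb E[\mathbf B_{jk}\overline{\mathbf B_{lk'}}]=0$ unless $\beta_k-\beta_{k'}=\beta_j-\beta_l$. Itô's formula for $a_j\overline{a_l}$ now gives both statements. ∎

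## 6. Long waveguides

We now assume $\Lambda>0$. Until section 6.4 we also assume $\varepsilon^2L\to\infty$ and $\varepsilon\log L\to0$, and we work on $\Omega_\varepsilon$. Write $\mathcal T=(I-vG)^{-1}v$ when it exists.

Two symmetries carry estimates from the left end to the right end. Let $\rho$ be the reflection $n\mapsto L-1-n$. The *mirror problem* is obtained by conjugating with $\rho$. It has data $(-\beta,-\sigma,K_{-n},V_{-n},U_{-n})$, up to a shift of the medium, and its scattering matrix is $e^{i\beta(L-1)}S^\varepsilon e^{-i\beta(L-1)}$. The *adjoint problem* has $G'=-\rho G^*\rho$ and $v'=-\rho v\rho$. Its data are (3.8), and
$$
\rho\,\mathcal T^*\Phi=-\mathcal T'\Phi'e^{i\beta(L-1)}. \tag{6.1}
$$
Both problems have the same $\Lambda$, the same mixing rate and the bounds in (3.2), possibly with $-\omega$ in the phase. The lemmas of sections 5 and 6 therefore apply to them.

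### 6.1. A weighted energy estimate

Let $\ell=\lfloor\varepsilon^{-2}\rfloor$. Split $K=K^s+K^l$, where $K_n^s=K_n1_{|n|\le\ell}$. Then $\|K^l\|\le C/|\log\varepsilon|$. The superscript $s$ refers to the *short range problem*, in which $K$ is replaced by $K^s$. Since $T-T^s=O(\varepsilon^2/|\log\varepsilon|)$, Lemmas 5.1 and 5.3 hold for that problem as well.

**Lemma 6.1.** *There is $c>0$ such that, for small $\varepsilon$ and every positive weight with $|\nabla\log\eta|\le2c\varepsilon^2$, the solutions of the short range version of (5.1) satisfy*
$$
\varepsilon\|\eta\tilde a\|+|\eta a^{\rm out}|\le C\big(|\eta a^{\rm in}|+\varepsilon^{-1}\|\eta f\|\big). \tag{6.2}
$$
*In the boundary terms, each component is multiplied by the value of $\eta$ at its own end. For $\eta=1$, the estimate also holds for the exact equation.*

*Proof.* We have
$$
\|\eta K^s\eta^{-1}-K\|\le C\sum_{|n|\le\ell}\varepsilon^2|n|w(n)+\|K^l\|\to0 ,
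$$
so $\eta W^s\eta^{-1}=W+o(\varepsilon^2)$. Put $b=\eta\tilde a$. As in (5.2), $\|b\|_\varepsilon\le C\|b\|+C\varepsilon^{-1}\|\eta f\|$ and $\|\eta a\|\le C\|b\|+C\|\eta f\|$.

Multiply (5.3) by $\eta_n^2$ and sum by parts. Using (5.4) and $2\operatorname{Im}W^\circ=\varepsilon^2\Lambda$, we get
$$
|\eta a^{\rm out}|^2+\varepsilon^2\langle b,\Lambda b\rangle\le|\eta a^{\rm in}|^2+o(\varepsilon^2)\|b\|_\varepsilon^2+Cc\,\varepsilon^2\|\eta a\|^2+2\|b\|\,\|\eta f\| .
$$
For small $c$ and $\varepsilon$, the terms in $\|b\|^2$ on the right are absorbed on the left. The same calculation applies to the exact equation with $\eta=1$. ∎

In particular, both problems are uniquely solvable. The difference of their solutions solves the exact equation with $f=(W-W^s)\tilde a^s$ and no incoming wave. Hence
$$
|S^\varepsilon-S^s|\le C/|\log\varepsilon| . \tag{6.3}
$$

Divide $[0,L)$ into blocks $I_j=[j\ell,(j+1)\ell)$, and attach any incomplete block to the preceding one. Exponential weights in (6.2), together with $g=T^s(\Phi\tilde a+u^0)$, give bounds of Combes–Thomas type [4]:
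$$
\|1_{I_j}\mathcal T^s1_{I_k}\|\le Ce^{-c|j-k|},\qquad |S^s_{++}|+|S^s_{--}|\le Ce^{-c\varepsilon^2L}. \tag{6.4}
$$
From now on $a$ and $g$ denote the short range solution for a unit vector $e$ incident from the left. It satisfies
$$
\varepsilon\|a\|_{I_j}+\|g\|_{I_j}\le Ce^{-cj}. \tag{6.5}
$$

### 6.2. The field near the entrance

The bound (6.5) allows the $\ell^1$ norm of $g$ to be as large as $1/\varepsilon$. The next lemma shows that its oscillatory sums are of order one.

**Lemma 6.2.** *There is a random variable $Z\ge1$, with $\mathbb EZ\le C$, such that*
$$
\Big\|\sum_{n\in I}e^{\pm i\omega n}g_n\Big\|\le Ze^{-cj/2}\quad\text{for every interval } I\subset I_j, \tag{6.6}
$$
$$
\|(K^lg)_n\|\le CZ\,w(\ell+|n|)\quad\text{for every } n\in\mathbb Z. \tag{6.7}
$$

*Proof.* Write
$$
g_n=\varepsilon\omega V_n\Phi_na_n+r_n,\qquad a_{n+1}=e^{i\sigma W_n^\circ}a_n+r_n' .
$$
With $\eta_n=e^{2c\varepsilon^2n}$ we have $\|\eta r\|+\|\eta r'\|\le C\varepsilon^2\|\eta\tilde a\|\le C\varepsilon$. So the $\ell^1$ norms of $r$ and $r'$ on $I_j$ are at most $Ce^{-cj}$.

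Restart the product $X_n$ at $n=j\ell$. Let $Z_j$ be the maximum, over $n\in I_j$ and both signs, of
$$
|X_n|+|X_n^{-1}|+\Big\|\varepsilon\sum_{j\ell\le k\le n}e^{\pm i\omega k}V_k\Phi_kX_k\Big\| .
$$
Appendix A gives $\mathbb EZ_j^2\le C$.

Put $b_n=X_n^{-1}a_n$. Its increments are $X_{n+1}^{-1}r_n'$, so its total variation on $I_j$ is at most $CZ_je^{-cj}$. By (6.5), $|a_n|\le Ce^{-cj}$ at some point of $I_j$, so $\max|b_n|$ obeys the same bound as the variation. Summation by parts now bounds the sum in (6.6) by $CZ_j^2e^{-cj}$. We take $Z=C\sum_jZ_j^2e^{-cj/2}$.

For (6.7), split the sum over $k\in I_j$ into the parts $k<n-\ell$ and $k>n+\ell$. On each part, $K_{n-k}=e^{\pm i\omega(n-k)}\kappa_{n-k}$ with a fixed sign. By (3.2), the supremum and the variation of $\kappa_{n-k}$ there are at most
$$
Cw(\ell+|n-j\ell|)\le C(1+j)^2w(\ell+|n|).
$$
We sum by parts, use (6.6), and sum over $j$. ∎

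Let $R^\varepsilon=S^s_{-+}$, and define the matrix $\mathcal Y^\varepsilon$ by $\mathcal Y^\varepsilon e=\sum_ne^{-i\omega n}\psi^*g_n$.

**Lemma 6.3.** *The matrices $R$ and $\mathcal Y$ of section 3.4 are well defined, and $(R^\varepsilon,\mathcal Y^\varepsilon)\to(R,\mathcal Y)$ in law. The convergence is joint with that of the mirror and adjoint problems, whose limits are independent of $(R,\mathcal Y)$. The same holds at frequencies $\omega'=\omega+o(\varepsilon^2)$.*

*Proof.* The triples $(\mathbf X,R^\varepsilon,\mathcal Y^\varepsilon)$ are tight, by Lemmas 5.2, 6.1 and 6.2. Consider a limit point $((X,Y),R,\mathcal Y)$. Lemma 5.3 and the bound $\varepsilon\|\tilde a\|\le C$ show that $\int_0^\tau|X\binom IR|^2\le C$ for every $\tau$.

This property determines $R$. Indeed, a solution of (3.6) that starts from $(0,b)$ has $a^*\sigma a\le-|b|^2$ at all ranges, so it is square integrable only if $b=0$. Next, Lemma 5.3 and (6.6) give
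$$
\mathbb P\Big(\Big|\mathcal Y-Y(\tau)\binom IR\Big|>y\Big)\le \frac{Ce^{-c\tau/2}}{y},\qquad y>0,
$$
which is (3.7). Thus $(R,\mathcal Y)$ is a fixed measurable function of $(X,Y)$, and the limit point is unique in law.

On a bounded interval $[0,\tau]$, the matrix products at the two ends depend on cells at distance $L-2\tau/\varepsilon^2\to\infty$. Their limits are independent by (2.4). ∎

*Proof of Theorem 3.4(a).* We allow $\omega'=\omega+o(\varepsilon^2)$, for later use. By passing to subsequences we may suppose that $\varepsilon^2L$ has a limit. If the limit is finite, the proof of Theorem 3.2 applies.

Suppose that it is infinite. By (6.3) and (6.4), the transmission blocks tend to zero. By Lemma 6.3, the two reflection blocks have independent limits, once the right one is conjugated by $e^{i\beta(\omega')(L-1)}$. This conjugation does not change the limit law. Indeed, by item 4 of Proposition 3.1 it preserves $\Xi$, $Q$ and the covariance of $\mathbf B$. So $S^\varepsilon$ converges in law to a matrix $S_\infty$ that does not depend on the sequence.

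It remains to see that $S(\tau)\to S_\infty$ in law as $\tau\to\infty$. Given $\tau_k\to\infty$, put $L_k=\lfloor\tau_k/\varepsilon_k^2\rfloor$. By Theorem 3.2 we can choose $\varepsilon_k$ so small that both $\varepsilon_k\log L_k$ and $\operatorname{dist}(S^{\varepsilon_k}(\omega,L_k),S(\tau_k))$ are below $1/k$. The previous paragraph then applies to this sequence. ∎

### 6.3. Recapture of the grazing wave

*Proof of Theorem 3.5.* The assumptions imply $\varepsilon^2L/\log L\to\infty$. So every term of size $e^{-c\varepsilon^2L}$ is $o(w(L))$.

Fix forward unit vectors $e,e'$. Let $g=\mathcal T^s\Phi e$ and $g'=(\mathcal T^s)^*\Phi e'$. By (6.1), $g'$ obeys (6.5) and Lemma 6.2 with positions counted from the right end, with $(K^l)^*$ in (6.7), and with a random constant $Z'$. The resolvent identity
$$
\mathcal T=\mathcal T^s+\mathcal T^sK^l\mathcal T^s+\mathcal T^sK^l\mathcal TK^l\mathcal T^s
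$$
gives
$$
e'^*t^\varepsilon e=e'^*S^s_{++}e+i\langle g',K^lg\rangle+i\langle(K^l)^*g',\mathcal TK^lg\rangle . \tag{6.8}
$$
The first term is $o(w(L))$, by (6.4).

*The third term.* Put $\hat w(j)=\ell\,w(\ell(1+|j|))$. Then $\sum_j\hat w(j)\le C/|\log\varepsilon|$ and $\hat w(j/2)\le C\hat w(j)$. Splitting a convolution at its midpoint gives
$$
\hat w*\hat w\le \frac{C\,\hat w}{|\log\varepsilon|},\qquad e^{-c|\cdot|}*\hat w\le C\hat w ,
$$
where the second bound uses $\hat w(j-k)\le C(1+|k|)^2\hat w(j)$. Schur's test gives $\|1_{I_j}K^l1_{I_k}\|\le C\hat w(j-k)$. By (6.4), the series $\mathcal T=\sum_{r\ge0}\mathcal T^s(K^l\mathcal T^s)^r$ converges and
$$
\|1_{I_j}\mathcal T1_{I_k}\|\le Ce^{-c|j-k|}+C\hat w(j-k).
$$
By (6.7), $\|K^lg\|_{I_j}\le CZ\ell^{-1/2}\hat w(j)$, and the corresponding bound from the right end holds for $(K^l)^*g'$. The third term of (6.8) is therefore at most
$$
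\frac{CZZ'\,\hat w(L/\ell)}{\ell\,|\log\varepsilon|}\le\frac{CZZ'\,w(L)}{|\log\varepsilon|}.
$$

*The second term.* By (6.5), restricting $g$ to $k<L/4$ and $g'$ to $n>3L/4$ causes an error $o(w(L))$. The term becomes $\sum_{n,k}\langle e^{-i\omega n}g_n',\,\kappa_{n-k}\,e^{-i\omega k}g_k\rangle$. Introduce the partial sums
$$
\chi_k=\sum_{k\le n<L/4}e^{-i\omega n}g_n,\qquad \chi_k'=\sum_{3L/4<n\le k}e^{-i\omega n}g_n' .
$$
By (6.6), $\|\chi_0\|\le CZ$ and $\sum_k\|\chi_k\|\le CZ\ell$. The analogous bounds hold for $\chi'$. We sum by parts in both variables and use (3.2) with $r=1,2$. This gives
$$
\langle g',K^lg\rangle=\langle\chi'_{L-1},\kappa_{L-1}\chi_0\rangle+O\big(ZZ'w(L)\,\ell/L\big)+o(w(L)).
$$
Now $\kappa_{L-1}/w(L)\to\psi\psi^*$. Up to errors that vanish in probability, (6.1) and (6.6) give
$$
\psi^*\chi_0=\mathcal Y^\varepsilon e,\qquad \psi^*\chi'_{L-1}=-\mathcal Y'^{\,\varepsilon}e^{i(\beta_+-\omega)(L-1)}e' .
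$$
Substituting in (6.8) and applying Lemma 6.3 proves (3.9).

*Nondegeneracy.* Under the first condition in (3.10), all covariances between $\mathbf B$ and $\mathbf B^\psi$ average to zero, so the two processes are independent. Given $\mathbf B$, and for $b\in\mathbb C^2\setminus\{0\}$, the variable
$$
b^*\mathcal Ye=\int_0^\infty b^*d\mathbf B^\psi(\tau)\,X(\tau)\binom{e}{Re}
$$
is Gaussian. Its variance is positive by the second condition, so it is almost surely nonzero. For the same reason $\mathcal Y'e'\ne0$ almost surely. We condition on $\mathcal Y'$ and take $b=\mathcal Y'e'$. ∎

### 6.4. Arbitrary length

A longer waveguide can contain stretches where (5.4) fails, and these may resonate. We control them with the following deterministic bound, proved in Appendix B. Trace estimates of this kind for rough media appear in [12].

**Lemma 6.4.** *Let $c\le m\le C$, and let $\mathsf P$ be the spectral projection of $m^{-1}M$, in $L^2(m)$, onto a fixed compact interval of $(0,\infty)$. Let $1_n$ be the indicator of the $n$-th cell. Then the Hilbert–Schmidt norm of $1_n\mathsf P$ is bounded, uniformly in $n$ and $m$.*

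*Proof of Theorem 3.4(b).* Let $L_1=\lfloor\varepsilon^{-3}\rfloor$. The lengths $L\le2L_1$ are covered by the proof of part (a), uniformly over the window. Suppose that $L>2L_1$.

*Solvability.* Fix a realization. The operator $I-vG$ is a finite rank perturbation of the invertible operator $I-vK$. The corresponding determinant is holomorphic and nonzero in the upper half plane near $\omega$, and continuous up to the real axis. Its real zeros therefore have measure zero, and (3.3) is uniquely solvable for almost every $\omega'$.

*The response to a source.* Define $\mathcal Of=i\sum_n\Phi_n^*\gamma_n$, where $\gamma=(I-vG)^{-1}f$. Using $\Theta(n)+\Theta(-n)=1$, $\operatorname{Im}K\ge0$ and $v=v^*$, we obtain
$$
|\mathcal Of|^2\le2\operatorname{Im}\langle\gamma,G\gamma\rangle=2\operatorname{Im}\langle f,G(I-vG)^{-1}f\rangle .
$$
The operator $G(I-vG)^{-1}$ is the boundary value of the compressed resolvent $(M-\omega'm)^{-1}$. So the right side is $2\pi$ times the density of the absolutely continuous part of the spectral measure of $m^{-1}f$. We sum over an orthonormal basis of one cell and apply Lemma 6.4. For every realization, and all $L$ and $n$, this gives
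$$
\int\|\mathcal O1_n\|^2\,d\omega'\le C, \tag{6.9}
$$
where the integral is over the window.

*An approximate solution.* Let $g$ be the short range solution in the first $L_1$ cells, for incidence $e$ from the left, and let $R^\varepsilon e$ be its reflected amplitude. Its transmitted amplitude is $O(e^{-c/\varepsilon})$, by (6.4).

The map $a\mapsto(\Phi_na)_{0\le n<N}$ is injective, by item 1 of Proposition 3.1 and a Vandermonde determinant. So we can add to $g$ a source of size $O(e^{-c/\varepsilon})$, supported in $L_1\le n<L_1+N$, that cancels the transmitted amplitude and keeps the reflected one. Call the sum $g^\sharp$, and consider its residual in the whole waveguide,
$$
f=v(\Phi e+Gg^\sharp)-g^\sharp .
$$
The field $\Phi e+Gg^\sharp$ has no guided part for $n\ge L_1+N$. By (6.5), $f-vK^lg$ is $O(e^{-c/\varepsilon})$ for $n\le2L_1$, and $O(e^{-c/\varepsilon}w(n))$ beyond. Hence (6.7) gives
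$$
\|f_n\|\le CZ\varepsilon\,w(\ell+n),\qquad 0\le n<L. \tag{6.10}
$$

*Conclusion.* The exact source is $g^\sharp+(I-vG)^{-1}f$, so $S^\varepsilon(\omega',L)e=(0,R^\varepsilon e)+\mathcal Of$. By (6.10),
$$
|\mathcal Of|\le CZ\cdot\varepsilon\sum_nw(\ell+n)\,\|\mathcal O1_n\| .
$$
By (6.9) and the Cauchy–Schwarz inequality, the average of the second factor over the window is at most
$$
C\varepsilon\cdot\frac1{|\log\varepsilon|}\cdot\frac{|\log\varepsilon|^{1/2}}{\varepsilon}=\frac{C}{|\log\varepsilon|^{1/2}} .
$$
So $\mathcal Of\to0$ in probability, uniformly in $L$. The mirror argument treats incidence from the right, using the last $L_1$ cells. As in the proof of part (a), $S^\varepsilon(\omega',L)$ then converges in law to $S_\infty$. So does $S(\varepsilon^2L)$, because $\varepsilon^2L\to\infty$. ∎

## 7. Summary

We derived coupled mode theory, with backscattering and radiation loss, from the three-dimensional Maxwell equations in straight and periodic open waveguides. The coupled power equations and the damping of power transfer in a directional coupler follow as special cases. When all the modes leak, the theory approximates the scattering matrix far beyond the diffusive range scale, and at every length after a narrow average in frequency. It does not give the size of the small transmitted wave at long range. That wave is radiated near the entrance and recaptured near the exit, and its power scales as $L^{-2}\log^{-4}L$.

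The analysis assumes a homogeneous cladding and a geometry that is fixed as $\varepsilon\to0$. It excludes countably many frequencies, among them cutoffs and band edges. We have not proved the transmission law, or uniformity at one exact frequency, beyond the length $\exp(o(1/\varepsilon))$.

## Appendix A. Martingale estimates

We use Gordin's decomposition [8]. Let $\mathcal F_n$ be generated by the medium up to index $n$. Let $A_n$ be bounded, centered variables in a separable Hilbert space, with $A_n$ determined by the indices within distance $r$ of $n$. By (2.4), $\hat A_n=\sum_{k\ge n}\mathbb E[A_k\mid\mathcal F_{n+r-1}]$ is bounded, and
$$
A_n=d_n+\hat A_n-\hat A_{n+1},
$$
where the $d_n$ are bounded martingale differences for the filtration $(\mathcal F_{n+r})$. For scalar variables, Azuma's inequality shows that the mean of $k$ consecutive terms exceeds $\delta$ in modulus with probability at most $C_\delta e^{-c_\delta k}$. This is the bound used in Lemma 5.1.

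Now take $r=0$. Each of the processes
$$
\xi_n=X_n^{-1},\qquad \xi_n=\Big(X_n,\ \varepsilon\sum_{k<n}e^{\pm i\omega k}V_k\Phi_kX_k\Big)
$$
is $\mathcal F_{n-1}$-measurable. Each satisfies $\xi_{n+1}=\xi_n+\varepsilon A_n\xi_n+O(\varepsilon^2\|\xi_n\|)$, where $A_n$ is a bounded, centered linear map of bounded rank, determined by $V_n$. The corrected process $\hat\xi_n=(I+\varepsilon\hat A_n)\xi_n$ satisfies
$$
\hat\xi_{n+1}=\hat\xi_n+\varepsilon d_n\xi_n+O(\varepsilon^2\|\xi_n\|).
$$
For $n\le2\ell$, Doob's inequality gives
$$
\mathbb E\max_{k\le n}\|\xi_k\|^2\le C+C\varepsilon^2\sum_{k<n}\mathbb E\|\xi_k\|^2 .
$$
Gronwall's lemma bounds the left side by a constant that does not depend on the starting cell. This is the bound $\mathbb EZ_j^2\le C$ used in Lemma 6.2.

## Appendix B. Proof of Lemma 6.4

On a three-dimensional torus, with $\operatorname{div}$ acting on the electric and magnetic parts separately, we have
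$$
\|f\|\le C\big(\|Mf\|_{H^{-1}}+\|\operatorname{div}(mf)\|_{H^{-1}}+\|f\|_{H^{-1}}\big). \tag{B.1}
$$
To see this, write $f=f_1+f_2$, with $f_1$ a pair of gradients and $f_2$ divergence free. Fourier series bound $\|f_2\|$ by the first and third terms. Moreover,
$$
c\|f_1\|^2\le\langle f_1,mf\rangle-\langle f_1,mf_2\rangle\le C\|f_1\|\big(\|\operatorname{div}(mf)\|_{H^{-1}}+\|f_2\|\big).
$$

Take smooth cutoffs $\zeta_0,\zeta_1,\zeta_2$, with $\zeta_0=1$ on the cell and $\zeta_{i+1}=1$ on the support of $\zeta_i$. They are supported inside a cube of fixed size, which we view as a torus. Let $\mathcal H=m^{-1}M$. A field $u$ in the range of $\mathsf P$ lies in the range of $\mathcal H$, so $\operatorname{div}(mu)=0$. Therefore
$$
M(\zeta_iu)=\zeta_im\mathcal Hu+[M,\zeta_i]u,\qquad \operatorname{div}(m\zeta_iu)=\nabla\zeta_i\cdot mu .
$$
By (B.1), $\|\zeta_iu\|$ is bounded by a finite sum of terms $\|(1-\Delta)^{-1/2}b\,\zeta_{i+1}\mathsf P\mathcal H^ru\|$, with $b$ a bounded matrix function and $r\in\{0,1\}$. By the min-max principle, the same domination holds for Schatten norms.

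The operator $\mathcal H\mathsf P$ is bounded, and $(1-\Delta)^{-1/2}$ belongs to the Schatten class $\mathcal S_4$ on the torus. Taking $i=1$ gives $\|\zeta_1\mathsf P\|_{\mathcal S_4}\le C$. Taking $i=0$ and using Hölder's inequality gives $\|\zeta_0\mathsf P\|_{\mathcal S_2}\le C$. ∎
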